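# Compactness, spectrum and uniqueness for the planar Choquard problem with large exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of the planar Dirichlet Choquard problem as the exponent tends to infinity, for every $\alpha\in(0,2)$ and every smooth bounded domain. We classify all sequences of solutions with bounded energy, and show that the energy bound is automatic in simply connected domains. We determine the asymptotics of every eigenvalue of the linearized problem, for any number of peaks. Each nondegenerate critical point of the Kirchhoff–Routh function carries exactly one solution. In particular, a convex domain has exactly one positive solution for large exponents.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain and $0<\alpha<2$. Write $Ih(x)=\int|x-y|^{-\alpha}h(y)\,dy$, with functions on $\Omega$ extended by zero. We consider classical solutions of

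$$-\Delta u=u^p\,I(u^{p+1}),\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1.1}$$

Put $E(u)=p\int|\nabla u|^2$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of

$$-\Delta\phi=\lambda\big(pu^{p-1}\phi\, I(u^{p+1})+(p+1)u^pI(u^p\phi)\big),\qquad \phi\in H_0^1(\Omega). \tag{1.2}$$

The Morse index $m(u)$ counts the $\lambda_i<1$, and $m_0(u)$ counts the $\lambda_i\le1$. The solution is nondegenerate if these agree.

Let $G(x,y)=-\frac1{2\pi}\log|x-y|-H(x,y)$ be the Green function and $R(x)=H(x,x)$ the Robin function.

### Previous results

The best results known to us for (1.1) concern least-energy solutions.

* Gao, Li and Ma [11] found their limiting energy and rescaled profile. They proved concentration at one critical point of $R$ under three hypotheses: $\alpha<1$, a lower bound on the inradius of $\Omega$, and a quantitative star-shapedness condition.
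* Under the same hypotheses, Chen, Chen and Deng [7] found the asymptotics of the first four eigenpairs. They deduced $m(u)=1\le m_0(u)\le2$, with nondegeneracy when the concentration point is nondegenerate.

For the local equation $-\Delta u=u^p$, there are a priori bounds [2, 18], quantization [8, 19], multi-peak solutions [10], and results on Morse index and uniqueness [1, 9, 15, 17]. For the Choquard equation with exponential nonlinearity, see [3, 14]. These results do not cover (1.1).

### New results

Set
$$\kappa=4-\alpha,\quad c_\alpha=\frac{(2-\alpha)\kappa}{\pi},\quad \beta=2\pi\kappa\sqrt e,\quad \delta=e^{-p/\kappa},$$
$$U(y)=-\frac\kappa2\log(1+|y|^2),\quad Z(y)=\frac{y}{1+|y|^2},\quad Z_0(y)=\frac{1-|y|^2}{1+|y|^2}.$$
For a tuple $\xi=(\xi_1,\dots,\xi_k)$ of distinct points of $\Omega$, put $S=\{\xi_1,\dots,\xi_k\}$ and
$$\psi_j=R(\xi_j)-\sum_{l\ne j}G(\xi_j,\xi_l),\qquad \Psi_k=\sum_j\psi_j,\qquad d_j=e^{-\frac12-\frac1\kappa-2\pi\psi_j}.$$

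All sequences below have $p\to\infty$, and we omit their index. A sequence of solutions *concentrates at $\xi$* if $E(u)$ is bounded and $pu\to\beta\sum_jG(\cdot,\xi_j)$ in $C^2_{\rm loc}(\overline\Omega\setminus S)$. Given points $x_j$, define $m_j,\delta_j,v_j$ by
$$m_j=u(x_j),\qquad p\,m_j^{2p}\delta_j^\kappa=c_\alpha,\qquad u(x_j+\delta_jy)=m_j\Big(1+\frac{v_j(y)}p\Big). \tag{1.3}$$

**Theorem 1 (compactness).**

(a) If $\Omega$ is simply connected, then $E(u)\le C(\Omega,\alpha)$ for all solutions with $p$ large.

(b) In any $\Omega$, every sequence of solutions with bounded $E$ has a subsequence concentrating at some $\xi$, with $k\ge1$.

(c) Suppose $u$ concentrates at $\xi$, and let $x_j$ maximize $u$ near $\xi_j$. Then $\nabla\Psi_k(\xi)=0$, $x_j\to\xi_j$, $m_j\to\sqrt e$, $\delta_j/\delta\to d_j$ and $v_j\to U$ in $C^2_{\rm loc}$. Moreover,
$$E(u)=2\pi\kappa e\Big[k+\frac1p\Big(k\log\frac{c_\alpha}p-\frac{k\kappa}2+2\pi\kappa\Psi_k(\xi)+o(1)\Big)\Big]. \tag{1.4}$$

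(d) Every sequence of least-energy solutions has a subsequence concentrating at a single point, which is a global minimum of $R$.

Let $\mathsf H$ be the $2k\times2k$ matrix with blocks $d_jd_l\nabla_j\nabla_l\Psi_k(\xi)$, and let $\mu_1\le\dots\le\mu_{2k}$ be its eigenvalues. Let $m(\xi)$ and $m_0(\xi)$ count the negative and the nonpositive eigenvalues of $D^2\Psi_k(\xi)$. Put
$$\Lambda_\ell=\frac{2\ell(\ell+1)}{\kappa(1+\tau_\ell)},\qquad \tau_\ell=\prod_{i=0}^{\ell-1}\frac{2i+\alpha}{2i+4-\alpha}.$$

**Theorem 2 (spectrum).** Suppose $u$ concentrates at $\xi$. Then
$$\begin{aligned}
\lambda_i&=\frac{1+o(1)}{2p} &&(1\le i\le k),\\
\lambda_{k+i}&=1+3\pi\delta^2(\mu_i+o(1)) &&(1\le i\le 2k),\\
\lambda_{3k+i}&=1+\frac{3\kappa+o(1)}{2p} &&(1\le i\le k),\\
\lambda_i&\to\Lambda_\ell>1 &&(k\ell^2<i\le k(\ell+1)^2,\ \ell\ge2).
\end{aligned}$$
For large $p$,
$$k+m(\xi)\le m(u)\le m_0(u)\le k+m_0(\xi)\le 2k. \tag{1.5}$$

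Along subsequences, eigenfunctions with $\|\nabla\phi\|_2=1$ have the following limits, in $C^1_{\rm loc}(\mathbb R^2)$ and $C^1_{\rm loc}(\overline\Omega\setminus S)$ respectively.

* In the second group, $\phi(x_j+\delta_j\cdot)\to a_j\cdot Z$ and $\phi/\delta\to2\pi\sum_jd_j\,a_j\cdot\nabla_yG(\cdot,\xi_j)$. Here $a\ne0$ and $\mathsf Ha=\mu_ia$.
* In the third group, $\phi(x_j+\delta_j\cdot)\to b_jZ_0$ and $p\phi\to-2\pi\kappa\sum_jb_jG(\cdot,\xi_j)$. Here $b\neq0$.

By Theorem 1(d), the case $k=1$ gives the expansions of [7] with all three hypotheses removed.

**Theorem 3 (existence, uniqueness and exact count).**

(a) Let $\xi$ be a nondegenerate critical point of $\Psi_k$. For all large $p$ there is a solution $u_p^\xi$, and these solutions concentrate at $\xi$. Every sequence of solutions concentrating at $\xi$ eventually equals $u_p^\xi$. This solution is nondegenerate, of Morse index $k+m(\xi)$.

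(b) Suppose all critical points of $\Psi_1,\dots,\Psi_K$ are nondegenerate. Then their numbers $n_1,\dots,n_K$, counted up to permutations, are finite. For large $p$ there are exactly $n_1+\dots+n_K$ solutions with $E\le2\pi\kappa e(K+\frac12)$.

(c) If $\Omega$ is simply connected and the hypothesis of (b) holds for every $K$, then (1.1) has exactly $\sum_kn_k<\infty$ solutions for large $p$.

**Corollary 4.** If $\Omega$ is convex, then (1.1) has exactly one solution for large $p$. It is nondegenerate and has Morse index one.

*Proof.* In a convex domain, $\Psi_k$ has no critical point for $k\ge2$ [16]. The function $\Psi_1=R$ has exactly one critical point, and its Hessian there is positive definite [6]. Apply Theorem 3. ∎

Besides classical analysis, we use the following theorem of Gluck [13]; see also [11, Theorem B] and the references there.

**Classification.** If $-\Delta v=c_\alpha e^vI(e^v)$ in $\mathbb R^2$, $\int e^{4v/\kappa}<\infty$ and $v\le v(0)=0$, then $v=U$.

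We write $\sigma=-\Delta U=c_\alpha e^UI(e^U)=2\kappa(1+|y|^2)^{-2}$. Then
$$\int\sigma=2\pi\kappa,\qquad \int U\sigma=-\pi\kappa^2,\qquad \int\sigma\log|y|=0. \tag{1.6}$$

Several ideas come from the local theory. The conformal Pohozaev argument is inspired by [2], and the two-sided mass bound in Section 3 by [8]. Pohozaev identities are used for eigenvalues in [7, 9] and for differences of solutions in [15]. Spherical harmonics were applied to the limit operator in [12], and symmetrization of the Riesz kernel appears in [7, 11].

The main new difficulty is that distinct peaks interact at order $\delta^\alpha$. This is much larger than the eigenvalue splitting $\delta^2$. Section 5 shows that the interaction does not affect the leading term of that splitting.

## 2. Pohozaev identities

Write $K[h_1,h_2]=\iint K(x,y)h_1(x)h_2(y)\,dx\,dy$ and $\mathcal Gh=\int G(\cdot,y)h(y)\,dy$. We use the standard bounds
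$$0\le G\le\frac1{2\pi}\log\frac{\operatorname{diam}\Omega}{|x-y|},\qquad |\nabla_xG|\le \frac C{|x-y|}.$$

Let $\mathcal X=\{w\in H_0^1:\Delta w\in L^\infty\}\subset C^1(\overline\Omega)$. For $w\in\mathcal X$ put $u=w_+/p$ and
$$f=\sqrt p\,u^{p+1},\quad g=\sqrt p\,u^p,\quad N=N(w)=g\,If,\quad F(w)=-\Delta w-N(w).$$
Solutions of (1.1) correspond to nonzero zeros $w=pu$ of $F$. For them, $E=\int fIf=\int uN$. Set
$$\mathcal M\eta=N'(w)\eta=\sqrt p\,u^{p-1}\eta\,If+\tfrac{p+1}p\,gI(g\eta),\qquad L=-\Delta-\mathcal M .$$
Then (1.2) reads $-\Delta\phi=\lambda\mathcal M\phi$.

For a smooth vector field $X$ on $\overline\Omega$, define
$$K_X(x,y)=\frac1{|x-y|^{\alpha}}\Big(\operatorname{div}X(x)+\operatorname{div}X(y)-\alpha\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\Big).$$
We have $g\nabla w=\frac p{p+1}\nabla f$. Symmetrizing and integrating by parts gives
$$2\int N\,X\cdot\nabla w=-\tfrac p{p+1}K_X[f,f]. \tag{2.1}$$
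To justify this for every $\alpha<2$, first use the kernel $(|x-y|^2+\epsilon)^{-\alpha/2}$. All resulting kernels are bounded by $C|x-y|^{-\alpha}$, so we may let $\epsilon\to0$.

For a solution, Rellich's identity now gives
$$\int_{\partial\Omega}(X\cdot\nu)w_\nu^2=\tfrac p{p+1}K_X[f,f]+\int\big(2\nabla w\cdot DX\,\nabla w-|\nabla w|^2\operatorname{div}X\big). \tag{2.2}$$
The last integrand vanishes wherever $X$ is holomorphic.

If $X$ has compact support in $\Omega$, the symmetric kernel $G_X=X(x)\cdot\nabla_xG+X(y)\cdot\nabla_yG$ is bounded. Green's representation and (2.1) give, for all $w\in\mathcal X$,
$$2\int F(w)\,X\cdot\nabla w=G_X[\Delta w,\Delta w]+\tfrac p{p+1}K_X[f,f]. \tag{2.3}$$
Differentiating in a direction $\eta\in\mathcal X$ yields
$$\int L\eta\;X\cdot\nabla w+\int F(w)\,X\cdot\nabla\eta=G_X[\Delta w,\Delta\eta]+K_X[f,g\eta]. \tag{2.4}$$
By (2.3), the functional $\mathcal P_X(w)=G_X[N,N]+\frac p{p+1}K_X[f,f]$ vanishes on solutions.

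**Localization.** Given $\xi$, fix a small $r$ such that the discs $\overline{B(\xi_j,4r)}$ are disjoint and lie in $\Omega$. Put $B_j=B(\xi_j,r)$ and $B=\bigcup B_j$. Choose $\chi_j\in C_c^\infty(B(\xi_j,3r))$ equal to $1$ on $B(\xi_j,2r)$. For centres $x_j\in B(\xi_j,r/4)$, put $\varrho(x)=\min_j|x-x_j|$.

Call a kernel *separated* if it is bounded by $C|x-y|^{-\alpha}$ and vanishes on every $B_l\times B_l$. We use two kinds of fields. For both, $G_X$ is smooth on $\overline B\times\overline B$.

*Translations:* $X=\chi_j\mathbf e$, with $\mathbf e$ a coordinate vector. Then $K_X$ is separated, and for $z_l\in B_l$,
$$\sum_{l,m}G_X(z_l,z_m)=-\mathbf e\cdot\nabla_j\Psi_k(z). \tag{2.5}$$

*Dilations:* $X=\chi_j(x)(x-x_j)$. Then
$$\Gamma:=G_X+\tfrac1{2\pi}1_{B_j\times B_j}=O(\varrho(x)+\varrho(y)),$$
and $K^\circ:=K_X-\kappa1_{B_j}(y)|x-y|^{-\alpha}$ is separated. Since $pf=wg$,
$$\mathcal P_X(w)=\mathcal D_j(w)+\Gamma[N,N]+\tfrac p{p+1}K^\circ[f,f], \tag{2.6}$$
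where
$$\mathcal D_j(w)=-\frac1{2\pi}\Big(\int_{B_j}N\Big)^2+\frac\kappa{p+1}\int_{B_j}wN .$$

## 3. Proof of Theorem 1

For any solution, $\big(\int_{B(x,t)}f\big)^2\le(2t)^\alpha E$. Summing over dyadic annuli gives
$$\int f\le C\sqrt E,\qquad \int_{|y-x|>t}\frac{f(y)}{|x-y|^\alpha}\,dy\le C\sqrt E\,t^{-\alpha/2}. \tag{3.1}$$

### Step 1. A priori bounds

Assume that $E$ is bounded or that $\Omega$ is simply connected. Let $M=u(x_0)=\max u$ and $\varepsilon=(pM^{2p})^{-1/\kappa}$. Since $I$ is bounded on $L^2(\Omega)$, Poincaré's inequality gives $M^{2p}\ge c$. Hence $\liminf M\ge1$ and $\varepsilon\to0$. We claim that
$$\int N\le CM,\qquad E\le CM^2. \tag{3.2}$$

If $E$ is bounded, split at $u=\frac12$ to get $\int N\le2E+\sqrt p\,2^{-p}\int_\Omega If\le C$.

If $\Omega$ is simply connected, let $\varphi$ be a Riemann map onto the unit disc. The holomorphic field $X=\varphi/\varphi'$ is smooth on $\overline\Omega$ and equals $\nu/|\varphi'|$ on $\partial\Omega$. By (2.2),
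$$\Big(\int N\Big)^2\le C\int_{\partial\Omega}w_\nu^2\le CE\le CM\int N .$$
This proves (3.2), and also $\int_{\partial\Omega}w_\nu^2\le CM^2$ in this case.

We have $g\le\varepsilon^{-\kappa/2}$ and $f\le M\varepsilon^{-\kappa/2}$. By (3.1) with $t=\varepsilon$, we get $If\le CM\varepsilon^{-\alpha/2}$, so $N\le CM\varepsilon^{-2}$. Together with (3.2), this gives $|\nabla w|\le CM/\varepsilon$.

Thus $B(x_0,\varepsilon)\subset\Omega$, and on this disc $u\ge M(1-C/p)$ and $N\ge cM\varepsilon^{-2}$. By the mean value property,
$$w\ge cM\,G(\cdot,x_0)\quad\text{outside }B(x_0,\varepsilon). \tag{3.3}$$

If $E$ is bounded, the capacity of $B(x_0,\varepsilon)$ gives $E\ge cpM^2/\log(\operatorname{diam}\Omega/\varepsilon)$. So $M^2\le C(1+\log_+M)$, and $M$ is bounded.

If $\Omega$ is simply connected, (3.3) bounds $\partial_\nu G(\cdot,x_0)$ in $L^2(\partial\Omega)$. Harmonic measure tends to a Dirac mass when its pole tends to a boundary point, so $x_0$ stays away from $\partial\Omega$. Evaluating (3.3) on $|x-x_0|=\varepsilon$ gives $\log(1/\varepsilon)\le Cp$. Again $M$ is bounded.

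In both cases $M$, $E$ and $\int N$ are bounded. This proves (a).

### Step 2. The concentration set

Pass to a subsequence with $N\,dx\rightharpoonup\mathfrak m$ on $\overline\Omega$. Fix $q>\max\{2,2/(2-\alpha)\}$. Let $S=\{\xi_1,\dots,\xi_k\}$ be the set of atoms of $\mathfrak m$ of mass at least $\pi/q$.

Each $z\in\overline\Omega\setminus S$ has a neighbourhood on which $\int N\le2\pi/q$ for large $p$. As in [5], Jensen's inequality and the upper bound for $G$ show that $e^w$ is bounded in $L^q$ near $z$. Since $g\le\sqrt p\,e^{-p}e^w$, both $f$ and $g$ tend to zero in $L^q$ there. On a smaller neighbourhood, Hölder's inequality and (3.1) bound $If$, so $N\to0$ in $L^q$.

Therefore $\mathfrak m$ is supported on $S$, and $w\to\sum\mathfrak m(\{\xi_j\})G(\cdot,\xi_j)$ in $C^1_{\rm loc}(\overline\Omega\setminus S)$. Since $\max w\to\infty$, the set $S$ is not empty. On compact subsets of $\overline\Omega\setminus S$ we have $u\le C/p$, so
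$$f,\ g,\ |\nabla f|,\ |\nabla g|,\ N=O(e^{-Tp})\quad\text{for every }T. \tag{3.4}$$
The potential $If$ is uniformly Hölder continuous there. Schauder estimates upgrade the convergence to $C^2_{\rm loc}$.

Suppose $\xi_j\in\partial\Omega$. Apply (2.2) with $X=\chi\,\nu(\xi_j)$, where $\chi\geq0$ has small support and equals $1$ near $\xi_j$. The right side is bounded, so $w_\nu$ is bounded in $L^2$ near $\xi_j$. On the other hand,
$$\int_{\partial\Omega}|w_\nu|\zeta=\int N\zeta\to\int\zeta\,d\mathfrak m$$
for every harmonic $\zeta\in C(\overline\Omega)$. So the limit of $|w_\nu|$ has an atom at $\xi_j$, a contradiction. Thus $S\subset\Omega$.

### Step 3. A bubble at each point

Let $x_j$ maximize $u$ on $\overline{B_j}$. Then $g(x_j)\to\infty$, since otherwise $N$ would be bounded near $\xi_j$ along a subsequence. Hence $x_j\to\xi_j$, $\delta_j\to0$ and $\liminf m_j\ge1$.

Let $\sigma_j=-\Delta v_j$ on $B_j'=(B_j-x_j)/\delta_j$, extended by zero. As in Step 1, (3.1) shows that $\sigma_j$ is bounded in $L^1\cap L^\infty$. Green's representation gives, on $B'_j$,
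$$v_j=V[\sigma_j]+O(\delta_j|y|),\qquad V[h](y):=\frac1{2\pi}\int\log\frac{|z|}{|y-z|}\,h(z)\,dz. \tag{3.5}$$

For $h\ge0$ bounded in $L^1\cap L^\infty$, $T\ge1$ and $|y|\ge2T$, we have
$$-\Big(\int h\Big)\log|y|-C\le2\pi V[h](y)\le-\Big(\int_{|z|<T}h-\int_{|z|>T}h\Big)\log|y|+C_T. \tag{3.6}$$
The lower bound follows from $\log\frac{|y-z|}{|z|}\le\log(1+|y|)+\log_+\frac1{|z|}$. For the upper bound, use the same inequality with $z$ and $y-z$ interchanged when $|z|>T$, and use $\frac{|z|}{|y-z|}\le\frac{2T}{|y|}$ when $|z|<T$.

By (3.5) and elliptic estimates, a subsequence of $v_j$ converges in $C^1_{\rm loc}$ to some $v\le v(0)=0$. By (3.1), the tails of the rescaled Riesz potentials are uniformly small. These potentials therefore converge to $I(e^v)$, and they are locally bounded in a Hölder norm. So the convergence holds in $C^2_{\rm loc}$, and
$$h:=-\Delta v=c_\alpha e^vI(e^v)\in L^1\cap L^\infty .$$
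Also $v=V[h]$, because the kernel in (3.5) tends to zero as $|z|\to\infty$.

Let $\gamma=\frac1{2\pi}\int h$. The lower bound in (3.6) gives $h\ge c|y|^{2-\alpha-2\gamma}$ at infinity, so $\gamma>\kappa/2$. The upper bound then gives $e^{4v/\kappa}\in L^1$. By the classification, $v=U$.

### Step 4. No other mass

Put $\gamma_j=\frac1{2\pi}\int\sigma_j$ and $\epsilon_p=\int\varrho N+(\int f)^2$. The bound $\int_{B(\xi_j,t)}f\le Ct^{\alpha/2}$ and (3.4) show that $\epsilon_p\to0$. Every separated kernel satisfies $|K[f,f]|\le C\epsilon_p$. Thus (2.6) gives
$$\gamma_j^2=\frac\kappa{p+1}\Big(p\gamma_j+\frac1{2\pi}\int v_j\sigma_j\Big)+O(\epsilon_p). \tag{3.7}$$
Since $v_j\le0$, we get $\limsup\gamma_j\le\kappa$. Fatou's lemma gives the opposite bound, so $\sigma_j\to\sigma$ in $L^1$.

From now on fix $\tau=\frac1{10}\min\{\alpha,2-\alpha\}$. By (3.5) and (3.6),
$$-C\log(2+|y|)\le v_j(y)\le C-(\kappa-\tfrac\tau2)\log(1+|y|)\quad\text{on }B_j'. \tag{3.8}$$
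The rescaled potentials are bounded, so $\sigma_j\le C(1+|y|)^{-\kappa+\tau}$.

### Step 5. The expansions

By dominated convergence and (1.6), Green's formula at $x_j$ reads
$$p=\gamma_j\log\frac1{\delta_j}-2\pi\gamma_jR(\xi_j)+2\pi\sum_{l\ne j}\frac{m_l}{m_j}\gamma_lG(\xi_j,\xi_l)+o(1). \tag{3.9}$$
Hence $\log(1/\delta_j)\sim p/\kappa$, and (1.3) gives $m_j\to\sqrt e$. So $\mathfrak m(\{\xi_j\})=\beta$, which proves (b).

By (3.4) and (3.8), $\epsilon_p\le C\sum\delta_j^\tau=o(1/p)$. Now (3.7) and (1.6) give
$$\gamma_j=\kappa\Big(1-\frac{1+\kappa/2+o(1)}p\Big).$$
Inserting this in (3.9) gives $\delta_j/\delta\to d_j$. Consequently
$$2p\log m_j=p+\log\frac{c_\alpha}p+1+\frac\kappa2+2\pi\kappa\psi_j+o(1),$$
$$E=\sum_jm_j^2\int\Big(1+\frac{v_j}p\Big)\sigma_j+o\Big(\frac1p\Big)=2\pi\kappa\sum_jm_j^2\Big(1-\frac{1+\kappa+o(1)}p\Big).$$
These two formulas give (1.4).

For a translation field, let $p\to\infty$ in $\mathcal P_X(w)=0$. By (2.5), $\nabla\Psi_k(\xi)=0$. All limits depend only on $\xi$, so (c) holds for the whole sequence.

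### Step 6. Least-energy solutions

Fix $z\in\Omega$ and define $\epsilon$ by $\kappa\log(1/\epsilon)=p+2\pi\kappa R(z)$. Let $\zeta>0$ be $-\frac\kappa2\log(\epsilon^2+|x-z|^2)$ minus the harmonic extension of its boundary values. Then
$$\zeta=p+U\Big(\frac{x-z}\epsilon\Big)-2\pi\kappa\big(H(x,z)-R(z)\big)+O(\epsilon^2).$$
For $v=\zeta/p$, (1.6) and Fatou's lemma give
$$Q_1:=\int|\nabla v|^2=\frac{2\pi\kappa}{p}\Big(1-\frac{\kappa+o(1)}{2p}\Big),\qquad Q_2:=\int v^{p+1}I(v^{p+1})\ge\epsilon^\kappa\Big(\frac{2\pi\kappa}{c_\alpha}+o(1)\Big).$$
Scaling $v$ onto the Nehari manifold shows that least-energy solutions satisfy $E\le pQ_1(Q_1/Q_2)^{1/p}$. This is at most the right side of (1.4) with $k=1$ and $\xi=z$. Parts (b) and (c) force $k=1$ and $R(\xi_1)\le R(z)$. This proves (d). ∎

## 4. Linear estimates

Call a sequence $w\in\mathcal X$ *bubbling*, with centres $x_j\in B(\xi_j,r/4)$, if the following hold in the notation (1.3):

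* $\delta_j/\delta$ has a finite positive limit, so that $m_j\to\sqrt e$;
* $v_j\to U$ in $C^1_{\rm loc}$, and (3.8) holds;
* $w$ is bounded on $\Omega\setminus B$.

Concentrating solutions are bubbling. Put $s=1+\varrho/\delta$ and
$$\|\eta\|=\sup s^{-\tau}|\eta|,\qquad \|h\|_*=\sup\frac{|h|}{1+\delta^{-2}s^{-2-\tau}} .$$

From $(1+t)_+\le e^t$ we obtain, for $i\in\{-2,-1,0,1\}$,
$$\sqrt p\,\big((w+1)_+/p\big)^{p+i}\le C\delta^{-\kappa/2}s^{-\kappa+\tau}. \tag{4.1}$$
Since $\kappa-2\tau>2+\tau$, we also have $I(\delta^{-\kappa/2}s^{-\kappa+2\tau})\le C\delta^{-\alpha/2}s^{-\alpha}$. Hence
$$N\le C\delta^{-2}s^{-4+\tau},\qquad |\mathcal M\eta|\le C\|\eta\|\,\delta^{-2}s^{-4+2\tau}. \tag{4.2}$$

Let $K$ be separated and $|f_1|,|f_2|\le\delta^{-\kappa/2}s^{-\kappa+2\tau}$. Then
$$\Big\|f_1\int K(\cdot,y)f_2(y)\,dy\Big\|_*+|K[f_1,f_2]|\le C\delta^\alpha. \tag{4.3}$$
Indeed, the inner integral is $O(\delta^{\alpha/2})$. On the discs $B(\xi_l,r/2)$ this holds because $K$ is bounded there, and elsewhere because $s\ge c/\delta$.

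By (4.2), (4.3) and dominated convergence, $\delta_j^2N(x_j+\delta_j\cdot)\to\sqrt e\,\sigma$ and $\int_{B_j}N\to\beta$. Finally, the bounds for $G$ give
$$\|h\|_{L^1}\le C\|h\|_*,\qquad |\nabla\mathcal Gh|\le\frac{C\|h\|_*}{\delta s},\qquad |\mathcal Gh|\le Cp\|h\|_*. \tag{4.4}$$

### The limit operator

After rescaling at $x_j$, the operator $\mathcal M$ becomes
$$\mathcal M_\infty\Phi=\sigma\Phi+c_\alpha e^UI(e^U\Phi).$$
The other peaks disappear by (4.3). Stereographic projection turns $-\Delta\Phi=\Lambda\mathcal M_\infty\Phi$ into
$$-\Delta_{S^2}\Phi=\tfrac{\kappa}2\Lambda\,(\Phi+\mathcal R\Phi). \tag{4.5}$$
Here $\mathcal R$ has kernel proportional to the chordal distance to the power $-\alpha$, and $\mathcal R1=1$.

By the Funk–Hecke formula, its eigenvalue on harmonics of degree $\ell$ is proportional to $\Gamma(\ell+\frac\alpha2)/\Gamma(\ell+2-\frac\alpha2)$, so it equals $\tau_\ell$. Thus (4.5) has eigenvalues $0=\Lambda_0<\Lambda_1=1<\Lambda_2<\cdots$, with multiplicities $2\ell+1$. The eigenfunctions for $\Lambda=1$ are $a\cdot Z+bZ_0$.

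Direct integration gives, for $i,l\in\{1,2\}$,
$$\begin{gathered}\int\sigma Z_0=0,\qquad \int U(-\Delta Z_0)=2\pi\kappa,\qquad \int(y\cdot\nabla U)(-\Delta Z_0)=\frac{4\pi\kappa}3,\\ \int y_i(-\Delta Z_l)=2\pi\,1_{i=l},\qquad \int\partial_iU\,(-\Delta Z_l)=-\frac{2\pi\kappa}3\,1_{i=l}.\end{gathered} \tag{4.6}$$

### Three lemmas

Let $w,\hat w$ be bubbling, with the same centres and the same limits of $\delta_j/\delta$. The case $\hat w=w$ is allowed. Then $(\hat w-w)(x_j+\delta_j\cdot)\to0$ locally uniformly. So the operator
$$\overline{\mathcal M}=\int_0^1N'\big(w+\theta(\hat w-w)\big)\,d\theta$$
satisfies (4.2) and has the same limit $\mathcal M_\infty$.

**Lemma 5.** Let $\eta\in\mathcal X$ with $\|\eta\|\le C$ and $-\Delta\eta=h+\omega$. Assume that $h=\lambda\overline{\mathcal M}\eta$, $\lambda\to\Lambda$, $\|\omega\|_*\to0$ and $\mathcal G\omega(x_j)\to0$ for all $j$. Put $A_j=\int_{B_j}h$.

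Then, along a subsequence, $\eta(x_j+\delta_j\cdot)\to\Phi_j$ in $C^1_{\rm loc}$, where $\Phi_j$ solves (4.5) on all of $S^2$. Moreover,
$$pA_j\to2\pi\kappa\,\Phi_j(\infty).$$
If all the profiles $\Phi_j$ vanish, then $\|\eta\|\to0$.

*Proof.* By (4.4), $|\eta|\le C\log(2s)$. This and interior estimates give the convergence and the last assertion.

The rescaled functions $\delta_j^2h(x_j+\delta_j\cdot)$ converge to $h_j=\Lambda\mathcal M_\infty\Phi_j=-\Delta\Phi_j$. On $B_j'$ they are dominated by $C(1+|y|)^{-3}$. Green's formula gives
$$\eta(x_j)=\frac{pA_j}{2\pi\kappa}-\frac1{2\pi}\int h_j\log|z|\,dz+O(|A|)+o(1).$$
So $pA_j\to2\pi\kappa c_j$, where $c_j=\Phi_j(0)+\frac1{2\pi}\int h_j\log|z|$. In particular $\int h_j=0$.

By Liouville's theorem, $\Phi_j=c_j-\frac1{2\pi}\log|\cdot|*h_j$, which tends to $c_j$ at infinity. Thus $\Phi_j$ is bounded, and the singularity at the pole is removable. ∎

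For $\eta\in\mathcal X$, put $\omega=-\Delta\eta-\overline{\mathcal M}\eta$, $A_j=\int_{B_j}\overline{\mathcal M}\eta$ and
$$\ell_j(\eta)=-\frac{A_j}{2\pi}\int_{B_j}\big(N(w)+N(\hat w)\big)+\frac\kappa{p+1}\int_{B_j}\big(\eta N(\hat w)+w\overline{\mathcal M}\eta\big).$$
Note that $\ell_j(\hat w-w)=\mathcal D_j(\hat w)-\mathcal D_j(w)$. If $\hat w=w$, then $\ell_j=\mathcal D_j'(w)$.

**Lemma 6.** If $\nabla\eta(x_j)=0$ for all $j$, then for large $p$,
$$\|\eta\|+p|A|\le C\Big(\|\omega\|_*+\max_j|\mathcal G\omega(x_j)|+p\max_j|\ell_j(\eta)|\Big).$$

*Proof.* Otherwise, along a subsequence, the left side equals $1$ and the bracket tends to $0$. Lemma 5 and the condition $\nabla\eta(x_j)=0$ give $\Phi_j=b_jZ_0$ and $pA_j\to-2\pi\kappa b_j$.

By (4.6), $\int_{B_j}\eta N(\hat w)\to0$. Since $w=m_j(p+v_j)$ in rescaled variables, (4.6) also gives
$$\int_{B_j}w\overline{\mathcal M}\eta\to\sqrt e\,(-2\pi\kappa b_j+2\pi\kappa b_j)=0.$$
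Hence $p\ell_j(\eta)\to2\kappa\beta b_j$, so $b_j=0$. Lemma 5 now gives $\|\eta\|+p|A|\to0$, a contradiction. ∎

**Lemma 7.** Let $w$ be bubbling with $\|F(w)\|_*\le C\delta^\tau$. For large $p$ and all $\eta\in\mathcal X$,
$$\Big|\delta\int L\eta\;\chi_j\nabla w\Big|\le C\delta^\tau(\|\eta\|+\|L\eta\|_*). \tag{4.7}$$
If $\nabla\eta(x_j)=0$ for all $j$, then
$$\|\eta\|\le Cp\|L\eta\|_*. \tag{4.8}$$

*Proof.* By (4.4), $\delta s|\nabla w|\le C$ and $\delta s|\nabla\eta|\le C(\|\eta\|+\|L\eta\|_*)$. Identity (2.4) for translations gives (4.7).

For a dilation, $|X|\le C\delta s$. Substituting $-\Delta w=N+F(w)$ and $-\Delta\eta=\mathcal M\eta+L\eta$ in (2.4) gives
$$|\mathcal P_X'(w)\eta|=2\big|G_X[N,\mathcal M\eta]+K_X[f,g\eta]\big|\le C(\|L\eta\|_*+\delta^\tau\|\eta\|).$$
Differentiate (2.6). By (4.2) and (4.3), the same bound holds for $\ell_j(\eta)=\mathcal D'_j(w)\eta$. Lemma 6 and (4.4) give $\|\eta\|\le Cp\|L\eta\|_*+Cp\delta^\tau\|\eta\|$, and (4.8) follows. ∎

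## 5. Proof of Theorem 2

### Step 1. Limits of all eigenvalues

The form $\mathcal B(\phi,\phi')=\int\phi'\mathcal M\phi$ is symmetric, positive definite and compact on $H_0^1$. Let $\Lambda^{(i)}$ be the $i$-th eigenvalue of the direct sum of $k$ copies of (4.5).

Use the test functions $\sum_j\Phi_j((x-x_j)/\delta_j)$ with $\Phi_j\in C_c^\infty(\mathbb R^2)$. This space is dense in $H^1(S^2)$, so the min–max principle gives $\limsup\lambda_i\le\Lambda^{(i)}$.

Take $\mathcal B$-orthonormal eigenfunctions $\phi_i$. By Lemma 5, $\phi_i/\|\phi_i\|$ has a nonzero profile $(\Phi_j)$ along subsequences. By dominated convergence, its squared $\mathcal B$-norm tends to $\sum_j\int\Phi_j\mathcal M_\infty\Phi_j>0$. Hence $\|\phi_i\|$ is bounded.

The profiles of the $\phi_i$ are therefore orthonormal eigenfunctions of the direct sum. This gives $\liminf\lambda_i\ge\Lambda^{(i)}$, so $\lambda_i\to\Lambda^{(i)}$.

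For $i\le k$ the profiles are constants $c_j$, not all zero. Since $\mathcal M_\infty1=2\sigma$, we have $A_j=\lambda_i(4\pi\kappa c_j+o(1))$. Lemma 5 gives $pA_j\to2\pi\kappa c_j$. Thus $p\lambda_i\to\frac12$.

### Step 2. Two relations for eigenvalues near one

Let $(\lambda,\phi)=(\lambda_i,\phi_i)$ with $k<i\le4k$, and put $h=-\Delta\phi$. The profiles are $a_j\cdot Z+b_jZ_0$, and
$$pA_j\to-2\pi\kappa b_j. \tag{5.1}$$

By (4.2), $\int\varrho^2|h|$ and $\sup_{\Omega\setminus B}|h|$ are $O(\delta^{2-2\tau})$. For $\zeta$ bounded in $C^2(\overline B)\cap L^1(\Omega)$, Taylor's formula and (4.6) give
$$\int\zeta h=\sum_m\big(A_m\zeta(x_m)+2\pi\delta_m\,a_m\cdot\nabla\zeta(x_m)\big)+o(\delta). \tag{5.2}$$
Taking $\zeta=G(x,\cdot)$ shows that $\phi=O(|A|+\delta)$ on $\operatorname{supp}\nabla\chi_j$. Taking $\zeta=\int_BG_X(x,\cdot)N(x)\,dx$ and using (3.4), we get
$$G_X[N,h]=\beta\sum_{l,m}\big(A_mG_X+2\pi\delta_m\,a_m\cdot\nabla_yG_X\big)(x_l,x_m)+o(|A|+\delta). \tag{5.3}$$
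Identity (2.4) reads
$$(\lambda-1)\int\mathcal M\phi\;X\cdot\nabla w=G_X[N,h]+K_X[f,g\phi]. \tag{5.4}$$

Let $\mathcal S$ be the sum of $|K[f,g\phi]|$ over the following finitely many kernels:

* $K_X$, for the translations;
* $K_X-\kappa\chi_j(y)|x-y|^{-\alpha}$, for the dilations;
* $K_j=(\chi_j(x)-\chi_j(y))|x-y|^{-\alpha}$.

All are separated and bounded in $C^1(\overline B\times\overline B)$. By (4.3), $\mathcal S=O(\delta^\alpha)$.

*Translations.* By (4.6), the integral on the left of (5.4) is $-\frac{\beta}{3\delta_j}(a_j\cdot\mathbf e+o(1))$. Differentiating (2.5) gives
$$\sum_l\nabla_yG_X(x_l,x_m)=-\tfrac12\nabla_m(\mathbf e\cdot\nabla_j\Psi_k)(x_1,\dots,x_k).$$
Therefore
$$(\lambda-1)(a+o(1))=3\pi\delta^2\,\mathsf Ha+o(\delta^2)+\delta\,O(|A|+\mathcal S). \tag{5.5}$$

*Dilations.* The function $\sum_lG_X(x_l,y)$ vanishes on $B_m$ for $m\ne j$. On $B_j$ it equals
$$-\frac1{2\pi}+(y-x_j)\cdot\nabla_y\Big(-H(x_j,y)+\sum_{l\ne j}G(x_l,y)\Big).$$
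Its gradient at $x_j$ tends to $-\frac12\nabla_j\Psi_k(\xi)=0$. So $G_X[N,h]=-\kappa\sqrt e\,A_j+o(|A|+\delta)$.

Testing the eigenvalue equation with $\chi_jw$ gives
$$\int\chi_jN\phi+O(|A|+\delta)=\lambda(2p+1)\int\chi_jN\phi+\lambda(p+1)K_j[f,g\phi].$$
Hence $K_X[f,g\phi]=\kappa\int\chi_jN\phi+O(\mathcal S)=o(|A|+\delta)+O(\mathcal S)$. With (4.6), identity (5.4) becomes
$$(\lambda-1)\Big(\frac{4\pi}3b_j+o(1)\Big)=-A_j+o(|A|+\delta)+O(\mathcal S). \tag{5.6}$$

### Step 3. Separating the two groups

If $a\ne0$, then (5.5) gives $\lambda-1=o(\delta)$. Next, (5.6) gives
$$A=o(\delta)+O(\mathcal S), \tag{5.7}$$
and (5.1) forces $b=0$.

If $b\ne0$, it follows that $a=0$. Then (5.1) and (5.6) give $p(\lambda-1)\to3\kappa/2$.

The $3k$ profiles form an orthogonal basis of the limit eigenspace. So exactly $2k$ are of the first kind and $k$ are of the second. Those of the first kind have the smaller eigenvalues.

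### Step 4. The interaction between peaks

Let $a\ne0$. We show that $\mathcal S=o(\delta)$.

Differentiating the equation for $w$ gives
$$L(\chi_j\partial_iw)=-2\nabla\chi_j\cdot\nabla\partial_iw-(\Delta\chi_j)\,\partial_iw+g\int K_j(\cdot,y)\,\partial_if(y)\,dy .$$
The first two terms are bounded. In the last, integrate by parts. This is legitimate because $K_j(x,\cdot)\in W^{1,1}_{\rm loc}$, and the kernel $\partial_{y_i}K_j$ is separated. By (4.3), $\|L(\chi_j\partial_iw)\|_*\le C$.

Since $D^2U(0)$ is invertible, there are bounded vectors $c_j$ such that
$$\eta=\phi-\delta\sum_j\chi_j\,c_j\cdot\nabla w$$
satisfies $\nabla\eta(x_j)=0$ for all $j$. We have $\|L\eta\|_*\le C(|\lambda-1|+\delta)\le C\delta$. By (4.8), $\|\eta\|\le Cp\delta$.

For each kernel in the definition of $\mathcal S$,
$$K[f,g\phi]=K[f,g\eta]+\tfrac{p}{p+1}\,\delta\sum_jK[f,\chi_j\,c_j\cdot\nabla f].$$
The first term is $O(p\delta^{1+\alpha})$ by (4.3). In the second, restrict to $B\times B$ and integrate by parts in $y$. The omitted region and the boundary terms are negligible by (3.4). Since $\int f=O(\delta^{\alpha/2})$, this term is $O(\delta^{1+\alpha})$. Thus $\mathcal S=o(\delta)$.

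By (5.7), $A=o(\delta)$. Now (5.5) shows that $(\lambda-1)/(3\pi\delta^2)$ tends to an eigenvalue of $\mathsf H$ with eigenvector $a$. The $2k$ vectors $a$ are orthogonal, so these limits are $\mu_1,\dots,\mu_{2k}$, in order. They do not depend on the subsequence.

The outer limits of the eigenfunctions follow from (5.2) with $\zeta=G(x,\cdot)$ and $\zeta=\nabla_xG(x,\cdot)$, since $r$ may be taken arbitrarily small.

### Step 5. The Morse index

The matrices $\mathsf H$ and $D^2\Psi_k(\xi)$ are congruent. This gives all of (1.5) except the bound $m_0(\xi)\le k$.

For that bound, use the classical identity $\partial_z\partial_{\bar z'}H(z,z')=\frac14\mathcal K(z,z')$, where $\mathcal K$ is the Bergman kernel [4]. It shows that the Levi matrix of $\Psi_k$ is $\frac12(\mathcal K(\xi_j,\xi_l))_{j,l}$. This matrix is positive definite, because evaluations at distinct points are linearly independent on polynomials.

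A real subspace of $\mathbb C^k$ of dimension greater than $k$ contains a complex line, and $D^2\Psi_k$ has positive trace on that line. Hence $m_0(\xi)\le k$. ∎

## 6. Proof of Theorem 3

### 6.1 Local uniqueness

Suppose $w\ne\tilde w$ are solutions with the same exponents, both concentrating at $\xi$. Let $x_j,\tilde x_j$ be their maximum points and $t_j=\tilde x_j-x_j\to0$. We align the peaks by the diffeomorphism
$$\Theta(x)=x+\sum_j\chi_j(x)\,t_j,\qquad J=\det D\Theta .$$
Put $\hat w=\tilde w\circ\Theta$, $\hat N=N(\hat w)$ and $\eta=\hat w-w$. By Section 3, the pair $w,\hat w$ satisfies the hypotheses of Lemma 6, and $\nabla\eta(x_j)=0$.

The kernel $|\Theta(x)-\Theta(y)|^{-\alpha}J(y)-|x-y|^{-\alpha}$ is $|t|$ times a separated kernel. By (4.3),
$$\|N(\tilde w)\circ\Theta-\hat N\|_*\le C\delta^\alpha|t|. \tag{6.1}$$
Also $-\Delta\hat w=N(\tilde w)\circ\Theta+O(|t|)$ uniformly, because $\Theta$ is a translation near each peak and $\tilde w$ is bounded in $C^2$ elsewhere. Since $\hat N-N=\overline{\mathcal M}\eta$, the residual $\omega=-\Delta\eta-\overline{\mathcal M}\eta$ satisfies
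$$\|\omega\|_*+|\mathcal G\omega(x_j)|\le C|t|. \tag{6.2}$$

Let $X$ be a translation or dilation field for $w$, and $\tilde X$ the corresponding field for $\tilde w$. Change variables by $\Theta$ in $\mathcal P_{\tilde X}(\tilde w)=0$. This produces the kernels
$$\hat G=G_{\tilde X}(\Theta(x),\Theta(y))J(x)J(y),\qquad \hat K=K_{\tilde X}(\Theta(x),\Theta(y))J(x)J(y).$$
Both $\Theta-\mathrm{id}$ and $\tilde X\circ\Theta-X$ are $O(|t|)$ in $C^1$. The explicit formulas for the kernels therefore show that:

* $\hat K-K_X$ is $|t|$ times a separated kernel;
* $\hat G-G_X=O(|t|)$, both uniformly and in $C^1(\overline B\times\overline B)$;
* for dilations, $|\hat G-G_X|\le C|t|(\varrho(x)+\varrho(y))$, since $\tilde X\circ\Theta=X$ on $B$.

Using (6.1) and $\mathcal P_X(w)=0$, we obtain
$$(\hat G-G_X)[\hat N,\hat N]+\mathcal P_X(\hat w)-\mathcal P_X(w)=O(\delta^\alpha|t|). \tag{6.3}$$

For a dilation, the first term is $O(\delta|t|)$. By (2.6), (4.2) and (4.3),
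$$\mathcal P_X(\hat w)-\mathcal P_X(w)=\ell_j(\eta)+O(\delta^\tau\|\eta\|).$$
So $|\ell_j(\eta)|\le C\delta^\tau(\|\eta\|+|t|)$. Lemma 6 and (6.2) give
$$\|\eta\|+p|A|\le C|t|.$$
In particular $t\neq0$.

For a translation, this estimate gives
$$\mathcal P_X(\hat w)-\mathcal P_X(w)=G_X[\hat N+N,\overline{\mathcal M}\eta]+O(\delta^\alpha\|\eta\|)=O(|A|+\delta^\tau\|\eta\|)=o(|t|).$$
By (2.5), the first term of (6.3) equals
$$\beta^2\sum_{l,m}\big(G_X(\tilde x_l,\tilde x_m)-G_X(x_l,x_m)\big)+o(|t|)=-\beta^2\,\mathbf e\cdot\big(D^2\Psi_k(\xi)\,t\big)_j+o(|t|).$$
Thus $D^2\Psi_k(\xi)t=o(|t|)$, contradicting nondegeneracy.

### 6.2 Existence

We use a Lyapunov–Schmidt reduction. The building blocks are exact solutions in discs, which makes the error exponentially small.

**The approximate solution.** Minimization among radial functions gives a radial solution $w^*=pu^*$ in the unit disc. By Theorem 1 it concentrates on a finite rotation-invariant set, hence at $0$. Its maximum point is an isolated critical point for large $p$, so that point is $0$.

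The function $w_\rho(x)=\rho^{-\kappa/(2p)}w^*(x/\rho)$ solves $F=0$ in $B(0,\rho)$. Let $N_\rho=-\Delta w_\rho$ there, extended by zero. Its mass is $\beta_\rho=\rho^{-\kappa/(2p)}\beta_1$, and $\beta_1\to\beta$. By radial symmetry, its logarithmic potential equals $w_\rho-\frac{\beta_\rho}{2\pi}\log\rho$ in $B(0,\rho)$.

Take $r$ so small that $4r<\min_je^{-2\pi\psi_j(\xi)}$. Let $\mathcal O$ be a sufficiently small closed ball around $\xi$, containing no other critical point. For $\mathbf x=(x_1,\dots,x_k)\in\mathcal O$ and large $p$, the contraction principle gives radii $\rho_j=e^{-2\pi\psi_j(\mathbf x)}+O(1/p)$, continuous in $\mathbf x$, such that
$$\frac{\log\rho_j}{2\pi}=-R(x_j)+\sum_{l\ne j}\Big(\frac{\rho_j}{\rho_l}\Big)^{\kappa/(2p)}G(x_j,x_l). \tag{6.4}$$

Put $W=\sum_j\mathcal G[N_{\rho_j}(\cdot-x_j)]$. The mean value property and (3.4) give, in $C^1(\overline{B_j})$,
$$W-w_{\rho_j}(\cdot-x_j)=-\frac{\beta_{\rho_j}}{2\pi}\log\rho_j-\beta_{\rho_j}H(\cdot,x_j)+\sum_{l\ne j}\beta_{\rho_l}G(\cdot,x_l)+O(\delta).$$
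The right side is bounded in $C^1$, and it is $O(\delta)$ at $x_j$ by (6.4). Hence it is bounded by $C\delta s\le C(\delta s)^\tau$.

It follows that $W$ is bubbling whenever $\mathbf x$ converges. The estimates of Section 4 therefore hold uniformly on $\mathcal O$. By (4.1), (4.3) and the mean value theorem,
$$\|F(W)\|_*\le C\delta^\tau .$$

**The projected problem.** Fix a nonzero radial $\vartheta\ge0$ in $C_c^\infty(\mathbb R^2)$. Put $T_j(x)=\delta^{-2}y\,\vartheta(y)$, where $y=(x-x_j)/\delta$. Along convergent sequences $\mathbf x$, the matrix $\delta\int\nabla W\otimes T_j$ tends to a negative multiple of the identity. With $L=F'(W)$, consider
$$L\eta=h+\sum_jc_j\cdot T_j,\qquad \nabla\eta(x_j)=0\quad(1\le j\le k).$$
Lemma 7 gives
$$|c|\le C\|h\|_*+C\delta^\tau(\|\eta\|+|c|),\qquad \|\eta\|\le Cp(\|h\|_*+|c|).$$
Consequently $\|\Delta\eta\|_*\le Cp\|h\|_*$ and $\|\eta\|_\infty\le Cp^2\|h\|_*$.

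The problem defines a Fredholm operator of index zero from $(W^{2,3}\cap H_0^1)\times\mathbb R^{2k}$ to $L^3\times\mathbb R^{2k}$. The estimates show that it is injective, hence invertible. Write $\eta=\mathcal Th$.

Let $Q(\eta)=N(W+\eta)-N(W)-N'(W)\eta$. By (4.1), for $\|\eta\|_\infty,\|\eta'\|_\infty\le1$,
$$\|Q(\eta)-Q(\eta')\|_*\le C(\|\eta\|_\infty+\|\eta'\|_\infty)\|\eta-\eta'\|_\infty .$$
So $\eta\mapsto\mathcal T(Q(\eta)-F(W))$ is a contraction of the ball $\|\eta\|_\infty\le\delta^{3\tau/4}$ in $C(\overline\Omega)$. Its fixed point depends continuously on $\mathbf x$ in $W^{2,3}$ and satisfies $\|\Delta\eta\|_*\le Cp\delta^\tau$. Thus $w=W+\eta$ is bubbling, and $F(w)=\sum_jc_j\cdot T_j$.

**The reduced problem.** Apply (2.3) to the translation fields. By (2.5) and (4.3),
$$2\Big(\int\nabla w\otimes T_j\Big)c_j=-\beta^2\nabla_j\Psi_k(\mathbf x)+o(1)$$
uniformly on $\mathcal O$. The left side is continuous in $\mathbf x$, and $\nabla\Psi_k$ has degree $\pm1$ on $\mathcal O$. So the left side vanishes for all $j$ at some point $\mathbf x(p)$, and necessarily $\mathbf x(p)\to\xi$.

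The matrices on the left are invertible, so $c=0$ at this point. Then $-\Delta w=N(w)\ge0$, and $u=w/p$ is a positive solution. Its energy is bounded by (4.1), and it concentrates at $\xi$ by Theorem 1. Together with Section 6.1 and (1.5), this proves (a).

### 6.3 Counting

Suppose that $\Psi_k$, with $k\le K$, has infinitely many critical points $\xi^{(n)}$. Use (a) to choose a solution for each $\xi^{(n)}$, with exponent $p_n\geq n$ so large that:

* $E$ is within $1/n$ of $2\pi\kappa ek$;
* $N\,dx$ is within $1/n$, in the bounded Lipschitz distance, of the measure with mass $\beta$ at each $\xi_j^{(n)}$.

By Theorem 1, a subsequence of $\xi^{(n)}$ converges to a critical point of $\Psi_k$. This is impossible, since nondegenerate critical points are isolated. So $n_k<\infty$.

For large $p$, part (a) gives $n_1+\dots+n_K$ distinct solutions below the stated energy level. If there were another one along a sequence $p\to\infty$, Theorem 1 would make a subsequence concentrate at one of these critical points. This contradicts local uniqueness and proves (b).

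If $\Omega$ is simply connected, Theorem 1(a) bounds the energy of all solutions. By (a) and (1.4), $n_k=0$ for large $k$. Part (c) follows from (b) with $K$ large. ∎
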